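\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\mG}{\mathbf{\Gamma}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{\bfseries A short proof of the Milnor-Selberg factorization\\
of higher depth determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
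Kurokawa, Wakayama and Yamasaki factored the higher depth determinants of the
Laplacian on a compact hyperbolic surface into multiple gamma functions and a
Milnor-Selberg zeta function, which has a functional equation and an Euler
product. We give a short proof of their theorem, including its explicit
formulas. We regularize over the spectral zeros of the Selberg zeta function
instead of the eigenvalues. The trace formula then gives both factors in closed
form. The change of regularization contributes a single monomial, which is read
off from Chebyshev's differential equation.

\smallbreak
\noindent\textbf{2020 Mathematics Subject Classification\,:}
{\it Primary} 11M36, {\it Secondary} 11F72.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Milnor (\cite{M}) proposed to regard the derivatives of the Hurwitz zeta
function $\zeta(w,z)=\sum_{n\ge0}(n+z)^{-w}$ at $w=0,-1,-2,\ldots$ as logarithms
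of generalized gamma functions. We write these functions as
\[
 \mG_k(z):=\exp\bigl(\zeta'(1-k,z)\bigr)\qquad(k\in\bN),
\]
where a prime always means $\partial/\partial w$. Kurokawa, Wakayama and Yamasaki
(\cite{KWY}) carried this construction over to the spectrum of a compact
hyperbolic surface and computed the resulting ``higher depth determinants''. The
purpose of this note is to give a simpler proof of their main theorem.

We keep most of their notation. Fix a torsion-free co-compact discrete subgroup
$\G$ of $SL_2(\bR)$, and let $g\ge2$ be the genus of the hyperbolic surface
$\G\backslash\bH$. The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of its
Laplacian $\Delta$ are written $\lambda_j=\frac14+r_j^2$ with
$r_j\in i(0,\frac12]\cup[0,\infty)$. Put $\alpha_j^\pm:=\frac12\pm ir_j$ and,
throughout, $t:=s-\frac12$, so that
\[
 \lambda_j-s(1-s)=t^2+r_j^2=(s-\alpha_j^+)(s-\alpha_j^-).
\]
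On $U:=\{s\in\bC\,|\,\Re(s(s-1))>0\}$, the determinant of depth $r\in\bN$ is
\[
 \D_{\G,r}(s):=\exp\bigl(-\zeta_\Delta'(1-r,s)\bigr),\qquad
 \zeta_\Delta(w,s):=\sum_{j=0}^\infty\bigl(\lambda_j-s(1-s)\bigr)^{-w},
\]
where the powers are principal and the series is continued analytically in $w$.

The model for the theorem is the classical case $r=1$ (\cite{DHP,S,V1}):
\begin{equation}
\label{eq:classical}
 \D_{\G,1}(s)=\bigl(e^{-2t^2}\G_1(s)^{-2}\G_2(s)^4\bigr)^{g-1}Z_\G(s).
\end{equation}
Here $Z_\G$ is the Selberg zeta function and $\G_j$ is the Barnes multiple gamma
function (\cite{B}),
\[
 \G_j(z):=\exp\bigl(\zeta_j'(0,z)\bigr),\qquad
 \zeta_j(w,z):=\sum_{n=0}^\infty\binom{n+j-1}{j-1}(n+z)^{-w}.
\]
The general statement also involves the multiple sine functions
$S_j(z):=\G_j(z)^{-1}\G_j(j-z)^{(-1)^j}$ (\cite{KK}) and the poly-Selberg zeta
functions
\begin{equation}
\label{def:poly}
 Z_\G^{(m)}(s):=\prod_{P\in\Prim(\G)}\prod_{n=0}^\infty
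 \exp\Bigl(-\frac{Li_m(N(P)^{-s-n})}{(\log N(P))^{m-1}}\Bigr)
 \qquad(m\in\bN,\ \Re(s)>1).
\end{equation}
In this Euler product, $P$ runs over the primitive hyperbolic conjugacy classes,
$N(P)$ is the norm, and $Li_m(z)=\sum_{k\ge1}z^k/k^m$. Thus $Z_\G^{(1)}=Z_\G$.
We further put
\begin{align}
\label{def:C}
 C_r&:=-\frac{(2r)!!}{r^2(2r-1)!!},\\
\label{def:alpha}
 \alpha_{r,j}(t)&:=4\sum_{\ell=\lfloor\frac{j+1}{2}\rfloor}^{r}
 \binom{r-1}{\ell-1}(-1)^{\ell-1}c_{2\ell,j}\bigl(\tfrac12\bigr)t^{2r-2\ell},
\end{align}
where $c_{k,j}(z):=\sum_{l=0}^{j-1}\binom{j-1}{l}(-1)^l(z-l-1)^{k-1}$.

Let $\Omega_\G$ be the complement in $\bC$ of the rays
$\alpha_j^\pm\mp i[0,\infty)$ with $\lambda_j<\frac14$ and the rays
$\alpha_j^\pm\pm i[0,\infty)$ with $\lambda_j\ge\frac14$. It is invariant under
$s\mapsto1-s$. We also need the simply connected domains
\[
 V:=\bC\setminus\bigl((-\infty,-1]\cup[0,-i\infty)\bigr),\qquad
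 W:=V\cap(1-V).
\]
Powers of $\mG_k$ and $\G_j$ are formed with their logarithms on $V$ that are
real on $(0,\infty)$. Powers of $S_j$ are formed with its logarithm on $W$ that
is real on $(0,1)$, and powers of $Z_\G^{(m)}$ with the logarithm visible in
\eqref{def:poly}.

The following is \cite[Theorem~1.1]{KWY}, with the formulas to which it refers
written out and with $r=1$ allowed.

\begin{thm}
\label{thm:main}
Let $r\in\bN$.

$(\mathrm{i})$ The function $\D_{\G,r}$ has a zero-free holomorphic extension to
$\Omega_\G$ with $\D_{\G,r}(1-s)=\D_{\G,r}(s)$.

$(\mathrm{ii})$ There is a factorization
\begin{equation}
\label{eq:factor}
 \D_{\G,r}(s)=\phi_r(s)^{g-1}Z_{\G,r}(s)
\end{equation}
with $\phi_r$ holomorphic on $V$ and $Z_{\G,r}$ holomorphic on
$\Omega_\G\setminus(-\infty,-1]$. The gamma factor is
\begin{align}
\label{eq:Milnor}
 \phi_r(s)
 &=e^{C_rt^{2r}}\prod_{k=r}^{2r}
 \mG_k(s)^{\binom{r}{k-r}\frac{2k}{r}(-1)^{k+r-1}(2t)^{2r-k}}\\
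\label{eq:Barnes}
 &=e^{C_rt^{2r}}\prod_{j=1}^{2r}\G_j(s)^{\alpha_{r,j}(t)}.
\end{align}
The Milnor-Selberg zeta function $Z_{\G,r}$ satisfies
\begin{equation}
\label{eq:fe}
 Z_{\G,r}(1-s)=\Bigl(\prod_{j=1}^{2r}S_j(s)^{-\alpha_{r,j}(t)}\Bigr)^{g-1}Z_{\G,r}(s)
\end{equation}
on $\Omega_\G\setminus\bigl((-\infty,-1]\cup[2,\infty)\bigr)$, and for $\Re(s)>1$
it has the Euler product
\begin{equation}
\label{eq:Euler}
 Z_{\G,r}(s)=\Bigl(\prod_{m=0}^{r-1}
 Z_\G^{(r+m)}(s)^{\frac{(r-1+m)!}{m!(r-1-m)!}(2t)^{r-1-m}}\Bigr)^{(-1)^{r-1}(r-1)!}.
\end{equation}
\end{thm}

The proof in \cite{KWY} applies the trace formula to the heat kernel, and most of
its length goes into the identity term. That term is split into moments, whose
evaluation requires a contour integral around a branch cut, multiple cosine
functions, a series of Hurwitz zeta values and integrals of logarithms of
multiple gamma functions. The pieces are then reassembled by identities for
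harmonic numbers and binomial coefficients. The hyperbolic term is evaluated with
Bessel functions.

We avoid these computations by working with
\begin{equation}
\label{def:eta}
 \eta_r(w,s):=\sum_{j=0}^\infty(t^2+r_j^2)^{r-1}
 \bigl((t+ir_j)^{-w}+(t-ir_j)^{-w}\bigr).
\end{equation}
Term by term, $\eta_r'(0,s)$ and $\zeta_\Delta'(1-r,s)$ are the same divergent
sum. Proposition~\ref{prop:compare} shows that the two regularized values differ
by exactly $(g-1)C_rt^{2r}$. The advantage of $\eta_r$ is that its identity term
is $1-g$ times
\begin{equation}
\label{def:tau}
 \tau_r(w,s):=\sum_{n=0}^\infty\frac{p_r(n,t)}{(n+s)^{w}},\qquad
 p_r(x,t):=4\bigl(x+\tfrac12\bigr)\Bigl(t^2-\bigl(x+\tfrac12\bigr)^2\Bigr)^{r-1}.
\end{equation}
Formulas \eqref{eq:Milnor} and \eqref{eq:Barnes} now amount to expanding the
polynomial $p_r$ in two bases, and \eqref{eq:fe} to the fact that it is odd in
$x+\frac12$. No result of \cite{KWY} is used, and \eqref{eq:classical} comes out
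as a special case.

Several of the ingredients are known. The unweighted sum $\eta_1$ is a superzeta
function in the sense of Voros (\cite{V3}), and the case $r=1$ of
Proposition~\ref{prop:trace} is a known formula for it (cf.\ \cite{FJS1,FJS2}).
Our test function is the even version of the one with which Deninger (\cite{D})
and, in higher depth, Wakayama and Yamasaki (\cite{WY}) treated zeros of
arithmetic $L$-functions; for integer exponents see also \cite{HW}. The closest
earlier work is that of Friedman, Jorgenson and Smajlovi\'c
(\cite[\S6.2]{FJS1}). They express higher depth determinants of the Lax-Phillips
operator, defined by unweighted superzeta functions, through Milnor gamma and
poly-Selberg zeta functions. Expanding one zeta function in shifts of another is
also a familiar device (see, e.g., \cite{V2,Y}). Finally, the branches in
Section~\ref{ssec:existence} are those chosen in \cite{KWY}, and $p_r$ and its
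oddness occur in \cite[\S3.3]{KWY} as an auxiliary tool. What we add is the
weighted comparison in Proposition~\ref{prop:compare}, which we have not found
in the literature, and the deduction of the whole factorization from it.

Section~\ref{sec:det} proves part (i) and the two propositions on $\eta_r$.
Section~\ref{sec:gamma} treats the gamma factor, and Section~\ref{sec:zeta}
completes the proof of part (ii).

\section{Higher depth determinants}
\label{sec:det}

We use two classical facts about the surface.

\smallskip
(A) (Minakshisundaram and Pleijel \cite{MP}; see also \cite[Chapter~5]{R}.) The
series $\sum_{j\ge1}\lambda_j^{-w}$ converges for $\Re(w)>1$ and differs from
$\frac{g-1}{w-1}$ by an entire function. The residue $g-1$ is the area divided by
$4\pi$.

\smallskip
(B) (Selberg's trace formula; see \cite[Chapters~1 and~2]{H}.) Let $f$ be even,
continuous and integrable. Suppose that, for some $\delta>0$, the transform
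$\hat f(\rho)=\int_{\bR}f(x)e^{-i\rho x}dx$ is holomorphic and
$O((1+|\rho|)^{-2-\delta})$ in $|\Im\rho|<\frac12+\delta$. Then
\begin{equation}
\label{eq:STF}
 \sum_{j=0}^\infty\hat f(r_j)
 =(g-1)\int_{\bR}\hat f(\rho)\rho\tanh(\pi\rho)\,d\rho
 +\sum_{\gamma\in\Hyp(\G)}\Lambda(\gamma)f\bigl(\log N(\gamma)\bigr).
\end{equation}
Here $\Hyp(\G)$ consists of the classes $\gamma=P^k$ with $P\in\Prim(\G)$ and
$k\in\bN$, and
\[
 \Lambda(\gamma):=\frac{\log N(P)}{N(\gamma)^{1/2}-N(\gamma)^{-1/2}}.
\]
Moreover, the number of classes with $N(\gamma)\le x$ is $O(x)$.

\subsection{Continuation and symmetry}
\label{ssec:existence}

We choose a holomorphic logarithm $l_j(s)$ of $t^2+r_j^2$ on $\Omega_\G$. For
$\lambda_j\ge\frac14$ take the principal one. For $\lambda_j<\frac14$ take
\[
 l_j(s):=\log_+(s-\alpha_j^+)+\log_-(s-\alpha_j^-),
\]
where $\Im\log_+\in(-\frac\pi2,\frac{3\pi}2)$ and
$\Im\log_-\in(-\frac{3\pi}2,\frac\pi2)$. In both cases $l_j(1-s)=l_j(s)$. In the
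second case this follows from $1-s-\alpha_j^\pm=-(s-\alpha_j^\mp)$ and
$\log_\pm(-u)=\log_\mp u\pm\pi i$. Since $l_j$ is real for $s>1$, and hence for
$s<0$, it is the principal logarithm on both components of $U\subset\Omega_\G$.
We may therefore extend the definition of $\zeta_\Delta$ by
\[
 \zeta_\Delta(w,s):=\sum_{j=0}^\infty e^{-wl_j(s)}\qquad(\Re(w)>1,\ s\in\Omega_\G).
\]

\begin{lem}
\label{lem:cont}
The function $\zeta_\Delta(w,s)-\frac{g-1}{w-1}$ extends holomorphically to
$\bC\times\Omega_\G$.
\end{lem}

\begin{proof}
Let $T>\frac14$, $z:=s(s-1)$ and
$\zeta^{(T)}(w):=\sum_{\lambda_j\ge T}\lambda_j^{-w}$. For $|z|<T$ and
$\Re(w)>1$, the binomial theorem gives
\[
 \zeta_\Delta(w,s)=\sum_{\lambda_j<T}e^{-wl_j(s)}+\zeta^{(T)}(w)
 +\sum_{n=1}^\infty\binom{-w}{n}\zeta^{(T)}(w+n)z^n.
\]
By (A), $\zeta^{(T)}(w)-\frac{g-1}{w-1}$ is entire. So is each term of the last
series, because $\binom{-w}{n}$ vanishes at $w=1-n$. For $w$ in a compact set,
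$\binom{-w}{n}$ grows at most polynomially in $n$ and
$\zeta^{(T)}(w+n)=O(T^{-n})$ as $n\to\infty$. Hence the series converges locally
uniformly for $w\in\bC$ and $|z|<T$. As $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{i})$]
By the lemma, $\log\D_{\G,r}(s):=-\zeta_\Delta'(1-r,s)$ is holomorphic on
$\Omega_\G$. It is invariant under $s\mapsto1-s$ because every $l_j$ is.
\end{proof}

\subsection{Comparison of two regularizations}

For the rest of this section $s>1$ is real. Then all the numbers $t\pm ir_j$ have
positive real part, and we use principal powers in \eqref{def:eta}. By (A), that
series converges absolutely for $\Re(w)>2r$.

\begin{prop}
\label{prop:compare}
The function $\eta_r(w,s)$ extends meromorphically to $w\in\bC$. It is regular at
$w=0$, and
\begin{equation}
\label{eq:compare}
 \eta_r'(0,s)=\zeta_\Delta'(1-r,s)+(g-1)C_rt^{2r}.
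\end{equation}
\end{prop}

\begin{proof}
Put $R_j:=(t^2+r_j^2)^{1/2}$. Each of the finitely many $j$ with
$\lambda_j\le\frac14$ contributes $-R_j^{2r-2}\log R_j^2$ to both derivatives in
\eqref{eq:compare}. So we may replace $\eta_r$ and $\zeta_\Delta$ by the sums
$\eta_*(w)$ and $\zeta_*(w)$ over $\lambda_j>\frac14$. The least $R_j$ in these
sums, say $R_*$, exceeds $t$, and $t\pm ir_j=R_je^{\pm i\arccos(t/R_j)}$. Hence
\[
 \eta_*(w)=2\sum_{\lambda_j>1/4}R_j^{2r-2-w}\cos\bigl(w\arccos(t/R_j)\bigr).
\]
The function $y=\cos(w\arccos x)$ is holomorphic for $w\in\bC$ and $|x|<1$.
Inserting its Taylor series $y=\sum_{n\ge0}a_n(w)x^n$, we get, for $\Re(w)>2r$,
\begin{equation}
\label{eq:shifts}
 \eta_*(w)=\sum_{n=0}^\infty2a_n(w)\,t^n\,\zeta_*\Bigl(1-r+\frac{w+n}{2}\Bigr).
\end{equation}
Fix $b$ with $t/R_*<b<1$. For $w$ in a compact set and $n\to\infty$, we have
$a_n(w)=O(b^{-n})$ by Cauchy's estimate, while the last factor is $O(R_*^{-n})$.
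Together with Lemma~\ref{lem:cont}, this shows that \eqref{eq:shifts} continues
$\eta_*$ meromorphically to $\bC$ and may be differentiated term by term.

Now $y$ solves Chebyshev's equation $(1-x^2)y_{xx}-xy_x+w^2y=0$, so
\[
 a_0=\cos\frac{\pi w}{2},\qquad a_1=w\sin\frac{\pi w}{2},\qquad
 a_{n+2}=\frac{n^2-w^2}{(n+1)(n+2)}\,a_n.
\]
Thus, as $w\to0$, we have $a_0=1+O(w^2)$, $a_n=O(w^2)$ for $n\ge1$, and
\[
 a_{2r}=-\frac{((2r-2)!!)^2}{(2r)!}\,w^2+O(w^4)=\frac{C_r}{4}\,w^2+O(w^4).
\]
In \eqref{eq:shifts}, the term $n=0$ has derivative $\zeta_*'(1-r)$ at $w=0$. The
factor $\zeta_*$ has a pole at $w=0$ only for $n=2r$, where it equals
$2(g-1)/w+O(1)$. That term is therefore $(g-1)C_rt^{2r}w+O(w^2)$. All other terms
are $O(w^2)$, which proves \eqref{eq:compare}.
\end{proof}

\begin{remark}
The coefficient of $w^2$ in $y$ is $-\frac12(\frac\pi2-\arcsin x)^2$. So the
constants $C_r$ are the coefficients of Euler's series:
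$\sum_{r\ge1}C_rx^{2r}=-2(\arcsin x)^2
=-2x^2-\frac23x^4-\frac{16}{45}x^6-\cdots$.
\end{remark}

\subsection{Evaluation by the trace formula}

By the counting bound in (B), the series
\begin{equation}
\label{def:L}
 L(\nu,s):=-\sum_{\gamma\in\Hyp(\G)}
 \frac{\Lambda(\gamma)N(\gamma)^{-t}}{(\log N(\gamma))^{\nu}}
\end{equation}
converges absolutely and is holomorphic for $\nu\in\bC$ and $\Re(s)>1$. Put
$q_m:=(-1)^m\binom{r-1}{m}(2t)^{r-1-m}$, so that
\begin{equation}
\label{eq:q}
 \bigl(X(2t-X)\bigr)^{r-1}=\sum_{m=0}^{r-1}q_mX^{r-1+m}.
\end{equation}

\begin{prop}
\label{prop:trace}
For real $s>1$ and real $w>2r$, we have
\begin{equation}
\label{eq:trace}
 \eta_r(w,s)=-(g-1)\tau_r(w,s)-\sum_{m=0}^{r-1}q_m\frac{L(r+m-w,s)}{\G(w+1-r-m)}.
\end{equation}
\end{prop}

\begin{proof}
First let $r=1$. Since $t>\frac12$ and $w>2$, the pair
\[
 f(x)=\frac{|x|^{w-1}e^{-t|x|}}{\G(w)},\qquad
 \hat f(\rho)=(t+i\rho)^{-w}+(t-i\rho)^{-w}
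\]
is admissible in \eqref{eq:STF}. The spectral side is $\eta_1(w,s)$ and the
hyperbolic term is $-L(1-w,s)/\G(w)$. By symmetry, the integral equals
\[
 2\int_{\bR}(t-i\rho)^{-w}\rho\tanh(\pi\rho)\,d\rho
 =4\pi i\sum_{n=0}^\infty\frac{i(n+\frac12)}{\pi(n+s)^{w}}=-\tau_1(w,s).
\]
Here we closed the contour in the upper half plane, where the only singularities
are the poles $i(n+\frac12)$ of $\tanh(\pi\rho)$. A semicircle of integer radius
$M$ contributes $O(M^{2-w})$, which tends to $0$. This proves the case $r=1$.

For general $r$, apply this case at $w+1-r-m>2$, multiply by $q_m$ and sum over
$m$. By \eqref{eq:q}, this multiplies each power $X^{-w}$ in $\eta_1$ and
$\tau_1$ by $(X(2t-X))^{r-1}$. Now $X(2t-X)$ equals $t^2+r_j^2$ for
$X=t\pm ir_j$, and $t^2-(n+\frac12)^2$ for $X=n+s$. So $\eta_1$ becomes $\eta_r$
and $\tau_1$ becomes $\tau_r$.
\end{proof}

\section{Gamma factors $\phi_r(s)$}
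\label{sec:gamma}

\subsection{Product expressions of $\phi_r(s)$}

\begin{lem}
\label{lem:bases}
As polynomials in $x$,
\begin{align}
\label{eq:basis1}
 p_r(x,t)&=\sum_{k=r}^{2r}\binom{r}{k-r}\frac{2k}{r}(-1)^{k+r-1}(2t)^{2r-k}(x+s)^{k-1}\\
\label{eq:basis2}
 &=\sum_{j=1}^{2r}\alpha_{r,j}(t)\binom{x+j-1}{j-1}.
\end{align}
\end{lem}

\begin{proof}
With $X=x+s$ we have $p_r=-\frac2r\frac{d}{dX}\bigl(X(2t-X)\bigr)^r$, and the
binomial theorem gives \eqref{eq:basis1}.

Next let $\nabla p(x):=p(x)-p(x-1)$. By Newton's interpolation formula, the
coefficient of $\binom{x+j-1}{j-1}$ in a polynomial $p$ is
$(\nabla^{j-1}p)(-1)$. For $p=(x+\frac12)^{2\ell-1}$ this number is
$c_{2\ell,j}(\frac12)$ by definition, and it vanishes if $2\ell<j$. Since
\[
 p_r(x,t)=4\sum_{\ell=1}^r\binom{r-1}{\ell-1}(-1)^{\ell-1}t^{2r-2\ell}
 \bigl(x+\tfrac12\bigr)^{2\ell-1},
\]
we obtain \eqref{eq:basis2}.
\end{proof}

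Let $s>0$. By \eqref{eq:basis1}, $\tau_r(w,s)$ is a linear combination of the
functions $\zeta(w+1-k,s)$ with $r\le k\le2r$. It is therefore meromorphic in $w$
and regular at $w=0$, and we define $\phi_r$ by
\begin{equation}
\label{def:phi}
 \log\phi_r(s):=C_rt^{2r}+\tau_r'(0,s).
\end{equation}

We recall two standard facts. First, $\zeta(w,z)$ is holomorphic for $w\ne1$ and
$z\notin(-\infty,0]$. The identity $\zeta(w,s)=s^{-w}+\zeta(w,s+1)$ then extends
$\log\mG_k$ from $(0,\infty)$ to $V$. Second, $1/\G_j$ is entire and vanishes
only at non-positive integers (\cite{B}). Since $V$ contains no such integer and
$W$ contains no integer at all, $\log\G_j$ is holomorphic on $V$ and $\log S_j$
on $W$.

\begin{prop}
\label{prop:phi}
The function $\log\phi_r$ extends holomorphically to $V$, where
\eqref{eq:Milnor} and \eqref{eq:Barnes} hold.
\end{prop}

\begin{proof}
For $s>0$, put $x=n$ in Lemma~\ref{lem:bases}, multiply by $(n+s)^{-w}$ and sum
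over $n\ge0$. The basis elements become $\zeta(w+1-k,s)$ and $\zeta_j(w,s)$, whose
derivatives at $w=0$ are $\log\mG_k(s)$ and $\log\G_j(s)$. This gives the
logarithms of both formulas, and they continue to $V$ by the facts just recalled.
\end{proof}

\subsection{The functional equation of $\phi_r(s)$}

\begin{prop}
\label{prop:fephi}
For $s\in W$, we have
\[
 \log\phi_r(1-s)-\log\phi_r(s)=\sum_{j=1}^{2r}\alpha_{r,j}(t)\log S_j(s).
\]
\end{prop}

\begin{proof}
As $W$ is connected, we may assume $0<s<1$. The polynomial $p_r$ is even in $t$
and odd in $x+\frac12$. So \eqref{eq:basis2} and
$\binom{j-2-n}{j-1}=(-1)^{j-1}\binom{n}{j-1}$ give
\[
 p_r(n,-t)=-p_r(-1-n,t)=\sum_{j=1}^{2r}(-1)^j\alpha_{r,j}(t)\binom{n}{j-1}.
\]
Since $\sum_{n\ge0}\binom{n}{j-1}(n+1-s)^{-w}=\zeta_j(w,j-s)$, it follows that
\[
 \tau_r(w,1-s)-\tau_r(w,s)
 =\sum_{j=1}^{2r}\alpha_{r,j}(t)\bigl((-1)^j\zeta_j(w,j-s)-\zeta_j(w,s)\bigr).
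\]
Differentiate at $w=0$, and note that $C_rt^{2r}$ is even in $t$.
\end{proof}

\section{Milnor-Selberg zeta functions $Z_{\G,r}(s)$}
\label{sec:zeta}

It remains to combine the four propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\mathrm{ii})$]
The assertions on $\phi_r$ are Proposition~\ref{prop:phi}. Because $\alpha_0^+=0$
and $\alpha_0^-=1$, we have
\[
 \Omega_\G\cap V=\Omega_\G\setminus(-\infty,-1],\qquad
 \Omega_\G\cap W=\Omega_\G\setminus\bigl((-\infty,-1]\cup[2,\infty)\bigr).
\]
On the first set, define the holomorphic function $Z_{\G,r}$ by
\[
 \log Z_{\G,r}:=\log\D_{\G,r}-(g-1)\log\phi_r.
\]
Then \eqref{eq:factor} holds. On the second set, \eqref{eq:fe} follows from
part (i) and Proposition~\ref{prop:fephi}.

For the Euler product, the identity theorem allows us to take $s>1$ real. By
\eqref{eq:compare} and \eqref{def:phi},
\[
 \log Z_{\G,r}(s)=-\eta_r'(0,s)-(g-1)\tau_r'(0,s).
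\]
Both sides of \eqref{eq:trace} are meromorphic in $w$, so we may differentiate
that identity at $w=0$. For integers $k\ge0$ we have
$1/\G(w-k)=(-1)^kk!\,w+O(w^2)$. Hence
\begin{equation}
\label{eq:logZ}
 \log Z_{\G,r}(s)
 =(-1)^{r-1}\sum_{m=0}^{r-1}\binom{r-1}{m}(r-1+m)!\,(2t)^{r-1-m}L(r+m,s).
\end{equation}
Finally, write $\gamma=P^k$ in \eqref{def:L} and expand $(1-N(P)^{-k})^{-1}$ as a
geometric series. For $m\in\bN$ this gives
\[
 L(m,s)=-\sum_{P\in\Prim(\G)}\sum_{n=0}^\infty\sum_{k=1}^\infty
 \frac{N(P)^{-k(s+n)}}{k^m(\log N(P))^{m-1}}=\log Z_\G^{(m)}(s).
\]
So \eqref{eq:logZ} is the logarithm of \eqref{eq:Euler}.
\end{proof}

\begin{example}
For $r=1$ we have $p_1(x,t)=-2+4(x+1)$ and $C_1=-2$, which gives
\eqref{eq:classical}. For $r=2$, the backward differences of $p_2$ at $x=-1$ and
\eqref{eq:logZ} give
\begin{align*}
 \phi_2(s)&=e^{-\frac23t^4}\G_1(s)^{\frac12-2t^2}\G_2(s)^{4t^2-13}
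 \G_3(s)^{36}\G_4(s)^{-24},\\
 Z_{\G,2}(s)&=Z_\G^{(2)}(s)^{-2t}Z_\G^{(3)}(s)^{-2},
\end{align*}
in agreement with the examples in \cite{KWY}.
\end{example}

\begin{remark}
In \cite{KWY} the two factors are first introduced as the identity and hyperbolic
contributions of the heat trace. The proof above does not need this description,
but it can be recovered directly. For $s>1$, the hyperbolic contribution to
$\log\D_{\G,r}(s)$ is
$(-1)^r(r-1)!\sum_\gamma\Lambda(\gamma)I(\log N(\gamma))$, where
\[
 I(u):=\int_0^\infty\xi^{-r}e^{-t^2\xi-\frac{u^2}{4\xi}}\frac{d\xi}{\sqrt{4\pi\xi}}
 =e^{-tu}\sum_{m=0}^{r-1}\frac{(r-1+m)!}{m!(r-1-m)!}\frac{(2t)^{r-1-m}}{u^{r+m}}
\]
by the closed form of the Bessel function $K_{r-1/2}$ (\cite[Chapter~7]{EMOT}).
This contribution equals \eqref{eq:logZ}, and so the identity contribution is
$(g-1)\log\phi_r(s)$.
\end{remark}

\end{document}
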